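\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\begin{document}

\begin{center}
{\LARGE The exact geometry of black-hole superpositions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Every superposition of Schwarzschild black holes with bounded mass is shown to have an exact effective geometry, independent of how points of the superposed space-times are identified. Its trajectories reproduce the mean deflection angles, time delays and proper times of scattered test bodies, to all orders in the moments of the state and down to the capture threshold. Through second order in Newton's constant the geometry is Lorentzian and implies a unique correction $-3G^2(\Delta M)^2/(c^2x^2)$ to Newton's potential. At third order it is Finslerian unless the mass is sharp. A local obstruction to a Lorentzian description is then proved for vacuum space-times without any symmetry. The moment constraints of Berglund, Bojowald, Colter and D\'{\i}az are also solved in closed form. The solution contains neither their correction of order $\sqrt{\hbar}$ nor their upper bound on fluctuations, which we replace by a sharp bound from light deflection.
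\end{abstract}

\section{Introduction}

If the mass of a black hole is uncertain, so are the paths of bodies that pass it and the times shown by their clocks. One would like to collect the expectation values of these quantities in a single geometry. Berglund, Bojowald, Colter and D\'{\i}az \cite{BBCD} asked whether such a geometry exists, whether it can still be described by a metric, and what it implies for Newton's potential. We answer these questions exactly for scattering by spherical vacuum black holes. For the question of a metric description, we also give a local answer that requires no symmetry.

\subsection{Existing approaches}

The analysis of \cite{BBCD}, building on \cite{BBDS}, adds second-order moments to the constraints of spherically symmetric gravity. Correlations between different radii are neglected, and the metric is computed through third order in the inverse radius. The reported results are a correction of order $\sqrt{\hbar}$ to Newton's potential and an upper bound on metric fluctuations.

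More recent quantizations of the static sector give exact expectation values of metric components at fixed area radius \cite{Brizuela,KochRiahinia}. It is known, however, that test bodies need not follow the geodesics of a mean metric \cite{Dalvit,Qdesics}, and that quantum geometries can induce momentum-dependent metrics \cite{Rainbow}. Piazza and Tolley \cite{PiazzaTolley} showed that mean distances between freely falling observers are generically not the distances of any metric.

Mean metrics, connections and distances depend on a rule for identifying points in different branches of a state, that is, on a quantum reference frame \cite{Kabel}. The results just mentioned therefore leave open whether some other geometry describes what an outside laboratory measures.

\subsection{Geometry from measurements}

We take this property as the definition of an effective geometry. A classical laboratory launches test bodies with given initial data and observes them when they return. A geometry is effective if its trajectories reproduce the expectation values of these observations. No points need to be identified away from the laboratory.

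Our main tool is Firsov's inversion of classical scattering data \cite{Firsov}. It has been applied to the two-body problem in \cite{KalinPorto}, where mass shells that are not quadratic in the momenta are familiar \cite{Damour}. We regard a general mass shell as a geometry in the sense of \cite{Hamilton}. A related existence theorem, for small perturbations of the boundary distances of simple positive-definite Finsler metrics, is due to Burago and Ivanov \cite{BuragoIvanov}.

After the classical preparations of Section~\ref{s:Classical}, we show in Section~\ref{s:Quantum} that geometries are superposed by taking the geometric mean of their isotropic turning radii. This rule holds for pure and mixed states, and it requires neither small fluctuations nor weak fields. Section~\ref{s:Implications} derives the effective potential, a bound on fluctuations, and the obstructions to a Lorentzian description. Throughout, test bodies follow geodesics in each branch and do not act back on it. Graviton loops are not included.

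\section{Canonical description of space-time and test bodies}
\label{s:Classical}

We set $G=c=1$. The fields of \cite{BBCD} are $\phi_1=q_{\vartheta\vartheta}$ and $\phi_2=2\sqrt{q_{xx}q_{\vartheta\vartheta}}$, with momenta $p_1$ and $p_2$. They are subject to the isotropy conditions $\phi_2=2\phi_1/x$ and $p_2=xp_1$. With the substitution $\phi_2=2x\psi^4$, the Hamiltonian and diffeomorphism constraints are, up to constant factors,
\begin{align}
{\cal H}&=\sqrt{\frac{\phi_2}{2x}}\left(3p_2^2+\frac34-\frac{3x\phi_2'}{2\phi_2}+\frac{3x^2(\phi_2')^2}{4\phi_2^2}-\frac{x^2\phi_2''}{\phi_2}\right)
=3\psi^2p_2^2-4x\psi\,(x\psi)''\,, \label{H}\\
{\cal D}&=\phi_2p_2'-\phi_1'p_1=2x^2\psi^6\left(\frac{p_2}{x\psi^2}\right)'\,.
\end{align}
Asymptotic flatness requires $\psi\to1$ and bounded $p_2$. Then ${\cal D}=0$ implies $p_2=0$, and ${\cal H}=0$ implies $\psi=1+M/(2x)$. With time normalized at infinity, we have the Schwarzschild solution
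\begin{equation}\label{metric}
\dd s^2=-N^2\dd t^2+q\,(\dd x^2+x^2\dd\Omega^2)
\end{equation}
with $q=\psi^4$, $N=(2x-M)/(2x+M)$ and area radius $r=x\psi^2$.

Consider a test body of rest mass $m\geq0$, energy $E>m$ and angular momentum $L>0$ in the equatorial plane. We define
\begin{equation}
k=\sqrt{E^2-m^2}\,,\quad \sigma=\frac{m^2}{k^2}\,,\quad \rho=\frac Lk\,,\quad s=xp_x\,,\quad J=x|\vec p\,|=\sqrt{s^2+L^2}\,.
\end{equation}
Here $\rho$ is the impact parameter, $\sigma=v^{-2}-1$ encodes the asymptotic speed $v$, and $s$ is the momentum conjugate to $\log x$. The Schwarzschild mass shell is
\begin{equation}\label{shell}
J^2=r^2\left(\frac{E^2}{1-2M/r}-m^2\right)=k^2r^2+2ME^2r+4M^2E^2+\frac{8M^3E^2}{r-2M}\,.
\end{equation}
For $M>0$, the right-hand side is strictly convex on $r>2M$ and diverges at both ends. By scaling, its minimum has the form $M^2J_*(E,m)^2$. The function $J_*$ decreases with $m$, and $J_*(E,0)=3\sqrt3E$. A body from infinity returns if and only if $L>MJ_*$.

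For $J>MJ_*$, let $x_M(E,m,J)$ be the isotropic radius of the largest root of (\ref{shell}). It is the turning radius of a body with angular momentum $J$. The root is simple, also at $M=0$ where $x_M=J/k$. Hence $\Xi_M=\log x_M$ is jointly analytic in $(M,E,m^2,J)$. It is homogeneous of degree zero in $(E,m,J)$, and implicit differentiation gives
\begin{equation}\label{mono}
\frac{\partial\Xi_M}{\partial J}>0\,,\qquad \frac{\partial\Xi_M}{\partial m^2}>0\,.
\end{equation}

More generally, by an \emph{isotropic geometry} we mean a family of mass shells
\begin{equation}\label{general}
\log x=\Xi(E,m,J)=\log(J/k)-\Lambda(E,m,J)\,,
\end{equation}
where $\Xi$ is smooth and homogeneous of degree zero, with $\partial_J\Xi>0$. We require asymptotic flatness in the form $\Lambda\to0$ and $\partial_J\Lambda=O(J^{-2})$ as $J\to\infty$.

Trajectories are generated by any function that defines the mass shell, and we choose $\Xi-\log x$. Hamilton's equations then give $\dot s=1$, so that $s$ is the curve parameter, and
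\begin{equation}\label{flow}
\log x=\Xi\,,\qquad \frac{\dd\varphi}{\dd s}=\frac LJ\,\partial_J\Xi\,,\qquad \frac{\dd t}{\dd s}=-\partial_E\Xi\,,\qquad \frac{\dd\tau}{\dd s}=\partial_m\Xi\,.
\end{equation}
The last equation follows from the definition $m\,\dd\tau=E\,\dd t-s\,\dd\log x-L\,\dd\varphi$ of proper time and Euler's identity for $\Xi$. All four equations are linear in $\Xi$, which will allow us to average them.

The deflection angle and its inverse relation are
\begin{equation}\label{Abel}
\chi(L)=-2L\int_L^\infty\frac{\partial_J\Lambda\,\dd J}{\sqrt{J^2-L^2}}\,,\qquad
\Lambda(J)=\frac1\pi\int_J^\infty\frac{\chi(L)\,\dd L}{\sqrt{L^2-J^2}}\,.
\end{equation}
The first formula is the integral of $\dd\varphi/\dd s$ minus $\pi$. The second is Firsov's. It follows from the first by Fubini's theorem and $\int_J^{J'}2L\,[(L^2-J^2)(J'^2-L^2)]^{-1/2}\dd L=\pi$.

For weak fields we use the refractive index $n=|\vec p\,|/k=e^\Lambda$ as a function of $x$ and $\sigma$. Any line element of the form (\ref{metric}) has
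\begin{equation}\label{affine}
n^2=\frac q{N^2}+\sigma\left(\frac q{N^2}-q\right),
\end{equation}
which is affine in $\sigma$. Suppose that $n^2=1+\sum_{j\geq1}F_j(\sigma)x^{-j}$ converges for large $x$. Lagrange inversion of $1/x=(k/J)\,n$ gives $\Lambda=\sum_j\Lambda_j(k/J)^j$, where $j\Lambda_j$ is the coefficient of $x^{-j}$ in $n^j$. In particular,
\begin{equation}\label{Lagrange}
\Lambda_1=\frac{F_1}2\,,\qquad \Lambda_2=\frac{F_2}2\,,\qquad \Lambda_3=\frac{F_3}2+\frac{F_1F_2}4-\frac{F_1^3}{48}\,.
\end{equation}
Substituting $J=L/\cos\theta$ in (\ref{Abel}), we obtain
\begin{equation}\label{chi}
\chi=\sum_{j\geq1}\frac{2j\Lambda_j}{\rho^j}\int_0^{\pi/2}\cos^j\theta\,\dd\theta=\frac{F_1}\rho+\frac{\pi F_2}{2\rho^2}+\frac{4\Lambda_3}{\rho^3}+\cdots\,.
\end{equation}
Equivalent expansions appear in \cite{KalinPorto}. For the Schwarzschild solution, $F_j=f_j(\sigma)M^j$ and $\Lambda_j=\lambda_j(\sigma)M^j$, with
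\begin{equation}\label{f}
f_1=4+2\sigma\,,\qquad f_2=\frac{15}2+6\sigma\,,\qquad f_3=9+\frac{17}2\sigma\,.
\end{equation}

\section{Canonical description of superpositions}
\label{s:Quantum}

\subsection{States and moments}

We use the reduced quantization of \cite{Kuchar,KastrupThiemann}. Its only degrees of freedom are the mass and a conjugate time shift at the boundary. The time shift does not appear in (\ref{metric}), so the exterior fields are commuting functions of $\hat M$. A pure or mixed state enters their moments only through its mass distribution $\mu$. We write
\begin{equation}
\langle f\rangle=\int f(M)\,\dd\mu(M)\,,\qquad \bar M=\langle M\rangle\,,\qquad (\Delta M)^2=\langle M^2\rangle-\bar M^2\,.
\end{equation}
The evolution of a test body commutes with $\hat M$. If the body is prepared independently of the black hole, its expectation values are therefore $\mu$-averages as well.

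We assume that the support of $\mu$ lies in $[0,M_+]$, with largest point $M_+>0$. An upper bound is needed for mean scattering data to exist, since otherwise every body would be captured with positive probability.

All moments of the spatial metric, including those at different radii, are given by
\begin{equation}
\langle\phi_2(x_1)\cdots\phi_2(x_l)\rangle=\int\prod_{i=1}^l2x_i\left(1+\frac M{2x_i}\right)^4\dd\mu(M)\,.
\end{equation}
To second order in central moments, the covariance of $\phi_2(x_1)$ and $\phi_2(x_2)$ is $\phi_3(x_1)\phi_3(x_2)$, where
\begin{equation}\label{phi3}
\phi_3(x)=C\left(1+\frac bx\right)^3,\qquad b=\frac{\bar M}2\,,\qquad C=4\Delta M\,.
\end{equation}
This is the closed form of the fluctuation field whose first three terms were found in \cite{BBCD}. Its amplitude is the mass uncertainty, on which the constraints place no bound. Appendix~\ref{a:Constraints} confirms this within the truncated equations of \cite{BBCD} and identifies the term that accounts for the difference.

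\subsection{Choice of quantum frame}

These moments compare branches at equal isotropic radius. We could just as well compare them at equal $\tilde x=x-\kappa(M-\bar M)$, for any constant $\kappa$. The averaged metric then has the area radius $R=\langle r^2\rangle^{1/2}=\tilde x+\bar M+O(1/\tilde x)$. From $N^2=1-2M/x+2M^2/x^2+O(x^{-3})$ we find
\begin{equation}\label{kappa}
\frac{\langle N^2\rangle-1}2=-\frac{\bar M}R+(1+\kappa)\frac{(\Delta M)^2}{R^2}+O(R^{-3})\,.
\end{equation}
The same state thus has inequivalent mean metrics, and the leading correction to their potential can take any value. Deflection angles at given $(E,m,L)$ have no such ambiguity.

\subsection{Solutions}
\label{s:Solutions}

On the domain $E>m\geq0$, $J>M_+J_*(E,m)$, we define $\bar\Xi=\langle\Xi_M\rangle$. The corresponding mass shell is
\begin{equation}\label{main}
x=\exp\int\log x_M\big(E,m,x|\vec p\,|\big)\,\dd\mu(M)\,.
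\end{equation}
Since $\Xi_M$ is jointly analytic and $M$ ranges over a compact set, $\bar\Xi$ is analytic and can be differentiated under the integral. It inherits homogeneity and the inequalities (\ref{mono}). At fixed $(E,J)$ the allowed values of $m$ form an interval. Equation (\ref{main}) can therefore be solved uniquely, on its range, for
\begin{equation}
m^2={\cal M}(x;E,\vec p\,)\,,
\end{equation}
where ${\cal M}$ is analytic and homogeneous of degree two in $(E,\vec p\,)$. This single function governs bodies of every rest mass, and it replaces $-g^{\mu\nu}p_\mu p_\nu$.

For large $J$, termwise averaging gives
\begin{equation}\label{Lambdabar}
\bar\Lambda=\sum_{j\geq1}\lambda_j(\sigma)\langle M^j\rangle(k/J)^j\,,
\end{equation}
so (\ref{main}) is asymptotically flat. Inverting $1/x=(k/J)e^{\bar\Lambda}$ shows that its index $\bar n$ is analytic in $(1/x,\sigma)$ near $1/x=0$, where it equals one. We apply the implicit function theorem to $|\vec p\,|^2=(E^2-m^2)\bar n^2$. It gives ${\cal M}=E^2-|\vec p\,|^2+O(1/x)$, together with two momentum derivatives, uniformly for $E=1$ and bounded $\sigma$. For bounded $\sigma$ and large $x$, the Hessian of ${\cal M}$ thus has Lorentzian signature, and its Legendre transform is a Finsler line element. Elsewhere we use only the Hamiltonian description.

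Now let $L>M_+J_*$, and set $t=\varphi=\tau=0$ at the turning point $s=0$. By the linearity of (\ref{flow}), the trajectory of (\ref{main}) obeys
\begin{equation}\label{Ehrenfest}
(\log\bar x,\bar\varphi,\bar t,\bar\tau)(s)=\big\langle(\log x,\varphi,t,\tau)_M(s)\big\rangle\qquad\mbox{for all }s\,.
\end{equation}
The limits $s\to\pm\infty$ give $\bar\chi=\langle\chi_M\rangle$.

Flight times diverge in these limits, so we compare the times spent inside a large sphere $x=X$. A body crosses the sphere at $s=\pm s_M$ in branch $M$, and at $s=\pm\bar s$ in (\ref{main}). From $J=kXn(X)$ and $|s|=J+O(1/J)$,
\begin{equation}
s_M=k\left(X+\tfrac12f_1M\right)+O(1/X)\,,\qquad \bar s=k\left(X+\tfrac12f_1\bar M\right)+O(1/X)\,,
\end{equation}
uniformly in $M$. Using (\ref{Ehrenfest}) and $-\partial_E\Xi_M=E/k^2+O(1/J)$, we obtain
\begin{equation}
\langle t_M(s_M)\rangle-\bar t(\bar s)=-\left\langle\int_{\bar s}^{s_M}\partial_E\Xi_M\,\dd s\right\rangle=\frac E{k^2}\langle s_M-\bar s\rangle+O(1/X)=O(1/X)\,.
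\end{equation}
The same argument applies to $\tau$, with $m/k^2$ in place of $E/k^2$. If the sphere is specified by its area radius, $X$ is replaced by $X-M+O(1/X)$ in each branch and by $X-\bar M$ in (\ref{main}). This shift is linear in the mass and does not affect the estimate.

Finally, (\ref{Abel}) recovers $\Lambda$ on $J>L_0$ from $\chi$ on $L>L_0$, which gives uniqueness. We have proved our main result:

\begin{quote}\em
For every mass distribution in $[0,M_+]$, the geometry (\ref{main}) reproduces the mean deflection angle of every test body with $E>m\geq0$ and $L>M_+J_*$. It also reproduces the mean flight time and the mean proper time, with an error that vanishes as the laboratory recedes to infinity. On $J>M_+J_*$, it is the only isotropic geometry with these deflection angles.
\end{quote}

The geometry is thus fixed by invariant data, although isotropic coordinates were used to construct it.

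\section{Implications}
\label{s:Implications}

\subsection{Effective potentials}

Comparing (\ref{Lambdabar}) with (\ref{Lagrange}) gives the coefficients of $\bar n^2$:
\begin{equation}\label{Fbar}
\bar F_1=\bar Mf_1\,,\qquad \bar F_2=\langle M^2\rangle f_2\,,\qquad \bar F_3=\langle M^3\rangle f_3+\frac{\gamma_1}2f_1f_2-\frac{\gamma_2}{24}f_1^3\,,
\end{equation}
where $\gamma_1=\langle M^3\rangle-\bar M\langle M^2\rangle$ and
\begin{equation}\label{gamma}
\gamma_2=\langle M^3\rangle-\bar M^3=\big\langle(M-\bar M)^2(M+2\bar M)\big\rangle\geq2\bar M(\Delta M)^2\,.
\end{equation}
The first two coefficients are affine in $\sigma$. Through this order we can solve (\ref{affine}) for a metric, with the result
\begin{equation}\label{second}
N^2=1-\frac{2\bar M}x+\frac{2\bar M^2-6(\Delta M)^2}{x^2}+O(x^{-3})\,,\qquad
q=1+\frac{2\bar M}x+\frac{3\langle M^2\rangle}{2x^2}+O(x^{-3})\,.
\end{equation}
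By (\ref{chi}), an asymptotically flat line element (\ref{metric}), analytic in $1/x$, matches the mean deflection through order $\rho^{-2}$ at all speeds if and only if it obeys (\ref{second}). With the definition $V=c^2(N^2-1)/2$ of \cite{BBCD} and with units restored,
\begin{equation}\label{V}
V(x)=-\frac{G\bar M}x+\frac{G^2\bar M^2}{c^2x^2}-\frac{3G^2(\Delta M)^2}{c^2x^2}+O(x^{-3})\,.
\end{equation}
Unlike (\ref{kappa}), this potential has no free parameter other than moments of the state. The correction is attractive and equals $-3c^2C^2/(16x^2)$. For fluctuations $C\sim\ell_{\rm P}$ it is of order $\hbar$. It is distinct from the graviton-loop term of order $G\bar M\ell_{\rm P}^2/x^3$ \cite{Donoghue} and decays more slowly.

At the next order, (\ref{f}) and (\ref{Fbar}) give
\begin{equation}\label{cubic}
\bar F_3=(\mbox{terms affine in }\sigma)+(6\gamma_1-2\gamma_2)\sigma^2-\frac{\gamma_2}3\sigma^3\,.
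\end{equation}
Consider any smooth line element (\ref{metric}) with $N,q\to1$ and $N',q'=O(x^{-2})$. It need not be analytic or obey a field equation. For large $x$ it defines an isotropic geometry. Suppose that it reproduces $\langle\chi_M\rangle$ at all large impact parameters for four distinct values $\sigma_i$.

By (\ref{Abel}), its index equals $\bar n(x,\sigma_i)$ for large $x$. By (\ref{affine}), the four numbers $\bar n^2(x,\sigma_i)$ then depend affinely on $\sigma_i$, and so do their Taylor coefficients $\bar F_3(\sigma_i)$. A cubic polynomial that agrees with an affine function at four points is affine. Hence $\gamma_2=0$, and (\ref{gamma}) implies $\Delta M=0$. We conclude:

\begin{quote}\em
If $\Delta M>0$, no static and spherically symmetric Lorentzian metric with this fall-off reproduces the mean deflection at all large impact parameters for four different speeds. The obstruction first appears at order $G^3$.
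\end{quote}

The leading Finsler term can be given explicitly. Let $\dd\tau_0$ be the proper time of the Lorentzian metric whose $n^2$ is the first-order Taylor polynomial of $\bar n^2$ in $\sigma$ at $\sigma=0$. A change $\delta F/x^3$ of $n^2$ changes ${\cal M}$ by $m^2\delta F/(\sigma x^3)$ to leading order, and the Legendre transform reverses the sign of this change. At fixed $v=|\dd\vec x/\dd t|\in(0,1)$, we therefore have
\begin{equation}
\dd\tau^2=\dd\tau_0^2\left(1-\frac{6\gamma_1-2\gamma_2}{x^3}\,\frac{1-v^2}{v^2}+\frac{\gamma_2}{3x^3}\,\frac{(1-v^2)^2}{v^4}+O(x^{-4})\right).
\end{equation}
The inverse powers of $v$ arise because the expansion parameter is $M/(v^2x)$. For slow bodies one must return to (\ref{main}).

\subsection{Bounds on fluctuations}

For light, the Schwarzschild index $n=(1+M/2x)^3/(1-M/2x)$ has only positive Taylor coefficients in $M/x$. The same is true of $n^j$, so $\lambda_j(0)>0$ for all $j$. By Section~\ref{s:Classical}, the function $\sum_j\lambda_j(0)z^j$ extends analytically along $0\leq z<1/(3\sqrt3)$. Pringsheim's theorem states that a power series with non-negative coefficients is singular at the positive point of its circle of convergence. The series therefore converges on this whole interval.

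For every $\rho>3\sqrt3M_+$ we may thus average (\ref{chi}) term by term and obtain
\begin{equation}\label{series}
\bar\chi(\rho)=\sum_{j\geq1}a_j\frac{\langle M^j\rangle}{\rho^j}\,,\qquad a_j>0\,,\qquad a_1=4\,,\qquad a_2=\frac{15\pi}4\,.
\end{equation}
We subtract the deflection $\chi_{\bar M}$ of a classical black hole with the mean mass. Every term of the difference is non-negative, since $\langle M^j\rangle\geq\bar M^j$ by Jensen's inequality. Keeping only $j=2$ gives
\begin{equation}\label{bound}
C^2=16(\Delta M)^2\leq\frac{64}{15\pi}\,\rho^2\big(\bar\chi(\rho)-\chi_{\bar M}(\rho)\big)\,.
\end{equation}
This bound holds for all our states and at every impact parameter above the capture threshold. Its constant is optimal because equality is approached as $\rho\to\infty$.

Moreover, (\ref{series}) determines all moments of $\mu$, and hence $\mu$ itself because its support is compact. The effective geometry retains all the information about the state that is accessible to the test bodies considered here.

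\subsection{Superpositions without symmetry}

The obstruction (\ref{cubic}) was derived for symmetric branches and a symmetric candidate metric. Both restrictions can be removed if the laboratory is a wall at finite distance. We use the idea, familiar from boundary rigidity \cite{LSU}, that short geodesics detect the normal derivatives of a metric.

The wall is a three-dimensional Lorentzian manifold $({\cal B},h)$. It is classical in the sense that all branches induce the same metric $h$ on it, as in York's cavity \cite{York}. The branches $g_\omega$ are smooth vacuum metrics that depend measurably on a label $\omega$ in a probability space, whose average we again denote by $\langle\cdot\rangle$. Such averages describe any superposition of orthogonal branches that the probe leaves unchanged.

In Gaussian coordinates on a common neighborhood of a point $P_0\in{\cal B}$, we write
\begin{equation}
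g_\omega=\dd\zeta^2+h_\omega(\zeta)\,,\qquad h_\omega(0)=h\,,\qquad K_\omega=-\tfrac12\partial_\zeta h_\omega|_{\zeta=0}\,,
\end{equation}
where $\zeta$ is the inward distance. We abbreviate $K(u,u)$ by $K(u)$ and make three assumptions.
\begin{itemize}
\item[(a)] The metrics, their inverses and their first three derivatives are bounded uniformly in $\omega$.
\item[(b)] There are vectors $u_0$ and $e_0$ tangent to ${\cal B}$ at $P_0$, with $u_0$ unit timelike, and a constant $c_0>0$ such that $K_\omega(u_0)\geq c_0$ and $K_\omega(e_0)\leq-c_0$ for all $\omega$.
\item[(c)] The scalar curvature ${\cal R}$ of $h$ is non-zero at $P_0$.
\end{itemize}
Condition (b) holds if fast bodies launched almost tangentially return to the wall while slow ones fall inward. For example, take Schwarzschild branches with masses bounded away from zero and a wall of area radius $R>3M_+$. In terms of the proper time $T$ of the wall, $h=-\dd T^2+R^2\dd\Omega^2$ and ${\cal R}=2/R^2$. For a unit vector $e$ tangent to the sphere,
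\begin{equation}
K_M(\partial_T+ve)=\frac{v^2(R-2M)-M}{R^2\sqrt{1-2M/R}}\,,
\end{equation}
which is negative for $v=0$ and positive for $v$ close to one. The conditions are stable under small perturbations, including non-spherical and time-dependent ones. By (a), conditions (b) and (c) also persist near $(P_0,u_0,e_0)$, with a smaller $c_0$.

Launch a clock from $P\in{\cal B}$ with four-velocity $\sqrt{1+\epsilon^2}\,u+\epsilon\,\partial_\zeta$, where $u$ is a unit tangent vector, $(P,u)$ is close to $(P_0,u_0)$, and $\epsilon>0$ is small. The geodesic equation $\ddot\zeta=\frac12\partial_\zeta h_{ab}\dot y^a\dot y^b$, with coordinates $y^a$ on ${\cal B}$, gives
\begin{equation}\label{zeta}
\zeta(\tau)=\epsilon\tau-\tfrac12K_\omega(u)\tau^2+O(\epsilon^2\tau^2+\tau^3)\,.
\end{equation}
The clock therefore first returns at the proper time $\tau_\omega=2\epsilon/K_\omega(u)+O(\epsilon^2)$, uniformly in $\omega$.

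Suppose that some smooth Lorentzian metric $\bar g$ induces $h$ on the wall and returns all these clocks at the times $\langle\tau_\omega\rangle$. Let $\bar K$ be its extrinsic curvature. We insert $\tau=\langle\tau_\omega\rangle$ in the version of (\ref{zeta}) for $\bar g$, divide by $\epsilon^2$ and let $\epsilon\to0$. The result is
\begin{equation}\label{harmonic}
\bar K(u)\left\langle\frac1{K_\omega(u)}\right\rangle=1\,.
\end{equation}
By homogeneity this holds on an open set of tangent vectors at $P$.

Appendix~\ref{a:Forms} shows that (\ref{harmonic}) and (b) force $K_\omega=\eta_\omega\bar K$ at $P$, with $\eta_\omega>0$, for almost all $\omega$. The factor is fixed by the vacuum constraint normal to the wall, which is the Gauss equation
\begin{equation}
{\cal R}=({\rm tr}\,K_\omega)^2-{\rm tr}(K_\omega^2)=\eta_\omega^2\left(({\rm tr}\,\bar K)^2-{\rm tr}(\bar K^2)\right).
\end{equation}
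Since ${\cal R}$ is non-zero and independent of $\omega$, the factor $\eta_\omega$ is almost surely constant. Equation (\ref{harmonic}) then gives $\eta_\omega=1$. We apply this argument at a countable dense set of points and use continuity. Outside a single null set of branches, $K_\omega=\bar K$ on a neighborhood of $P_0$.

The tangential vacuum equations read
\begin{equation}
\partial_\zeta^2h_{ab}=2{\cal R}_{ab}+h^{cd}\,\partial_\zeta h_{ac}\,\partial_\zeta h_{bd}-\tfrac12h^{cd}\,\partial_\zeta h_{cd}\,\partial_\zeta h_{ab}\,,
\end{equation}
where ${\cal R}_{ab}$ is the Ricci tensor of $h_\omega(\zeta)$. By induction, they determine every normal derivative on the wall from $h$ and $K_\omega$. Almost all branches therefore have the same Taylor series at $P_0$, and hence the same Taylor series in Riemann normal coordinates there. Analytic metrics with this property coincide in those coordinates. We have proved:

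\begin{quote}\em
Assume (a)--(c). If any smooth Lorentzian metric that induces $h$ reproduces the mean return times of these clocks, then almost all branches agree to infinite order along the wall near $P_0$. If the branches are analytic, they are isometric near $P_0$.
\end{quote}

Stationary vacuum metrics are analytic wherever their Killing field is timelike \cite{MzH}. Under (a)--(c), no superposition of locally distinct stationary exteriors, rotating or distorted ones included, can therefore be described by one Lorentzian metric.

\section{Conclusions}

For scattered test bodies, a superposition of spherical black holes has the exact geometry (\ref{main}). It extends the second-moment, weak-field description of \cite{BBCD} to all moments and to strong fields, and it does not depend on an identification of points between branches. Its expansion gives the potential (\ref{V}), and its light rays obey the sharp bound (\ref{bound}). A Lorentzian line element suffices through order $G^2$ and fails at order $G^3$ whenever the mass fluctuates. For a laboratory at finite distance, a Lorentzian description fails without any assumption of symmetry.

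The construction concerns scattering and makes no claim about captured bodies or the interior. It also does not distinguish a coherent superposition from a mixture with the same mass distribution, because our probes do not. Without spherical symmetry we have proved only the obstruction, and the existence of a more general effective geometry in that case remains open.

\begin{appendix}

\section{Equations for second-order moments}
\label{a:Constraints}

Let ${\cal L}$ and ${\cal Q}$ be the first and second variations of (\ref{H}) with respect to $\phi_2$, evaluated at $p_2=0$ and $\phi_2^{(0)}=2x\psi_0^4$ with $\psi_0=1+b/x$. Since $\delta\phi_2=8x\psi_0^3\,\delta\psi$ and $(x\psi_0)''=0$, we have
\begin{equation}\label{L}
{\cal L}f=-\tfrac12x\psi_0\left(f/\psi_0^3\right)''\,.
\end{equation}
Write $\phi_2=\phi_2^{(0)}+\delta_1+\delta_2$, where $\delta_1$ and $\phi_3$ are of order $\sqrt\hbar$ and $\delta_2$ is of order $\hbar$. As in \cite{BBCD}, all three are bounded at infinity. Order by order, the static effective constraints of that paper are
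\begin{equation}\label{trunc}
{\cal L}\phi_3=0\,,\qquad {\cal L}\delta_1=0\,,\qquad {\cal L}\delta_2+\tfrac12{\cal Q}(\delta_1,\delta_1)+\tfrac12{\cal Q}(\phi_3,\phi_3)+W=0\,.
\end{equation}
The term $W$ represents momentum fluctuations after a vacuum subtraction. It vanishes in the reduced quantization, where $p_2=0$ in every branch. For comparison, we allow any continuous $W=O(x^{-2})$.

By (\ref{L}), the bounded solutions of the first two equations are $\phi_3=C\psi_0^3$ and $\delta_1=c_1\psi_0^3$. Since $\partial_b\phi_2^{(0)}=8\psi_0^3$, the function $\delta_1$ merely shifts the classical mass, and we absorb it in $b$. Differentiating the classical constraint twice with respect to $b$ gives ${\cal L}(24\psi_0^2/x)+64{\cal Q}(\psi_0^3,\psi_0^3)=0$. Up to a further shift of $b$, the solution of the last equation in (\ref{trunc}) is therefore
\begin{equation}
\delta_2=\frac{3C^2\psi_0^2}{16x}+2\psi_0^3\int_x^\infty\frac{(y-x)W(y)}{y\,\psi_0(y)}\,\dd y\,.
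\end{equation}
It is real for every real $C$ and $W$.

The choice made in \cite{BBCD} is $W=3U_0(\psi_0^{-4}-1)/(C^2x)$, with the ansatz $\delta_1+\delta_2=c_1+c_2/x+\cdots$. At order $x^{-2}$, the constraint is
\begin{equation}\label{missing}
c_2-3bc_1-\frac3{16}(c_1^2+C^2)+\frac{12bU_0}{C^2}=0\,.
\end{equation}
The corresponding equation in the appendix of \cite{BBCD} lacks the terms $c_2-3bc_1$. There, the linear terms multiplied by the classical lapse are removed by an integration by parts, and the remaining integrand is set to zero. However, the constraint must hold for every lapse, so it is the integrand before this integration by parts that vanishes.

Without the linear terms, (\ref{missing}) is a quadratic equation for $c_1$, which produces a correction of order $\sqrt\hbar$ and the reality condition $C^4\leq64bU_0$. With them, it is a linear equation for $c_2$ and restricts neither $C$ nor $U_0$.

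\section{Harmonic means of quadratic forms}
\label{a:Forms}

Let $K_\omega$ be uniformly bounded quadratic forms on $\mathbb R^3$. Assume that $K_\omega(u)\geq c_0>0$ for a fixed vector $u$, and that $K_\omega(e)<0$ for all $e$ in a fixed open set. Suppose that a quadratic form $\bar K$ obeys (\ref{harmonic}) on a neighborhood of $u$.

Fix one such $e$. Because $K_\omega(u)$ and $K_\omega(e)$ have opposite signs, we can factor
\begin{equation}
K_\omega(u+te)=K_\omega(u)(1-\alpha_\omega t)(1-\beta_\omega t)\,,\qquad \alpha_\omega>0>\beta_\omega\,,
\end{equation}
with uniformly bounded $\alpha_\omega$ and $\beta_\omega$. Partial fractions give
\begin{equation}
\frac1{K_\omega(u+te)}=\int\frac{\dd\nu_\omega(a)}{1-at}\,,\qquad
\nu_\omega=\frac{\alpha_\omega\delta_{\alpha_\omega}+|\beta_\omega|\,\delta_{\beta_\omega}}{(\alpha_\omega-\beta_\omega)K_\omega(u)}\,,
\end{equation}
where $\delta_\alpha$ is the unit point mass at $\alpha$. Both weights are positive, so $\nu=\langle\nu_\omega\rangle$ is a finite positive measure with compact support.

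Write $\bar K(u+te)=\bar K(u)(1-At+Bt^2)$. By (\ref{harmonic}), the product $(1-At+Bt^2)\int(1-at)^{-1}\dd\nu(a)$ is constant for small $t$. Its coefficient of $t^{j+2}$ gives $\int a^j(a^2-Aa+B)\,\dd\nu(a)=0$ for all $j\geq0$. Combining the cases $j=0,1,2$, we find
\begin{equation}
\int(a^2-Aa+B)^2\,\dd\nu(a)=0\,.
\end{equation}
By positivity, $\alpha_\omega$ and $\beta_\omega$ are almost surely the two roots of $a^2-Aa+B$. Their product is then $B$, which means that
\begin{equation}
\frac{K_\omega(e)}{K_\omega(u)}=\frac{\bar K(e)}{\bar K(u)}\,.
\end{equation}
Any non-empty open subset of $\mathbb R^3$ contains six vectors whose values determine a quadratic form. Applying the argument to six such vectors $e$ gives $K_\omega=\eta_\omega\bar K$ almost surely, with $\eta_\omega=K_\omega(u)/\bar K(u)>0$.

\end{appendix}

\end{document}
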